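\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\title{Lower bounds for spheres through the homology of separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we prove a sharp lower bound theorem for spheres without large missing faces. The main tool is the fact that a set of vertices which disconnects a sphere supports a homology class. We show that, if $\Delta$ is a homology sphere of dimension $d-1\geq4$ on $n$ vertices whose missing faces have size at most $d-2$, then its graph is generically $(d+1)$-rigid, and so has at least $(d+1)n-\binom{d+2}{2}$ edges. This completes the proof of Nevo's generalized lower bound conjecture in dimension at most four. In higher dimensions we obtain the bound he conjectured for the number of edges of a sphere with missing faces of size at most $s$, for every $s\geq d/2$.
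\end{abstract}

\maketitle

\section{Introduction}

A \emph{missing face} of a simplicial complex $\Delta$ is an inclusion-minimal set of vertices which is not a face. Suppose that $\Delta$ is a $(d-1)$-dimensional sphere with $n$ vertices and $f_1$ edges, and set
\[
g_1=n-d-1,\qquad g_2=f_1-dn+\binom{d+1}{2}.
\]
The inequality $g_2\geq0$ is the Lower Bound Theorem, proved for simplicial polytopes by Barnette \cite{Bar73} in 1973. Kalai \cite{Kal87} derived it from the rigidity of frameworks and described the case of equality (see also Tay \cite{Tay95}).

\begin{thm}[Barnette, Kalai]\label{thm:LBT}
A homology sphere of dimension $d-1\geq3$ satisfies $g_2\geq0$. Equality holds only for the boundary of a stacked $d$-polytope.
\end{thm}

The boundary of a stacked $d$-polytope has a missing face of size at least $d$, so one expects better bounds when all missing faces are small. In 2009 Nevo \cite{Nev09} made this precise. Fix $s\geq2$. For $e\geq1$ write $e=q(s-1)+r$ with $1\leq r\leq s-1$, and put
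\[
P_e(t)=(1+t+\dots+t^{s-1})^q(1+t+\dots+t^r),\qquad P_0(t)=1.
\]

\begin{conj}[Nevo]\label{conj}
Let $\Delta$ be a homology $(d-1)$-sphere whose missing faces have size at most $s$. If its $h$-polynomial is written as $\sum_{j\leq d/2}c_j\,t^jP_{d-2j}(t)$, then $c_j\geq0$ for all $j$.
\end{conj}

Here $c_0=1$, and $c_1\geq0$ is a known bound on the number of vertices. The inequality $c_2\geq0$ is the conjectured bound on the number of edges. For $s\geq d-1\geq3$ it follows from Theorem~\ref{thm:LBT}. Below that range it reads
\begin{equation}\label{eq:conj}
g_2\geq g_1\quad\text{if }\ d/2<s\leq d-2,\qquad\qquad g_2\geq g_1+1\quad\text{if }\ s=d/2\geq3 .
\end{equation}
For $s=2$ Conjecture~\ref{conj} is Gal's conjecture. This is known for $d\leq5$ \cite{DO01,Gal05}, and a proof in general has just been announced \cite{SV26}. The only case with $d\leq5$ which is left is $d=5$, $s=3$.

Goff, Klee and Novik \cite{GKN11} found the smallest face numbers allowed by a given $s$ when $n$ is not prescribed. When $n$ is prescribed and $s\geq3$, the strongest results we know of are due to Novik and Zheng \cite{NZ26}. They bound the $g$-numbers in terms of the independence number of the graph, and in the first open case they prove the following.

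\begin{thm}[Novik, Zheng]\label{thm:NZ}
A simplicial $4$-sphere on $n$ vertices whose missing faces have size at most $3$ satisfies $g_2\geq\frac25n-\frac65$.
\end{thm}

In this note we prove both inequalities in \eqref{eq:conj}. In particular the bound of Theorem~\ref{thm:NZ} becomes $g_2\geq n-6$, which is tight, and Conjecture~\ref{conj} holds for $d\leq5$. The first inequality comes from a stronger fact: if $d\geq5$ and $s\leq d-2$, then the graph of $\Delta$ is generically rigid in dimension $d+1$, one more than for an arbitrary sphere. For flag spheres this rigidity was conjectured by Chudnovsky and Nevo \cite{CN23}. We do not obtain the conjectured number of edges when $s<d/2$, nor the inequalities $c_j\geq0$ for $j\geq3$.

Our starting point is an idea of Balletti \cite{Bal17}. By the Mayer--Vietoris sequence, a set of vertices which disconnects a minimal homology cycle supports a cycle of dimension one less, and when the missing faces are small such a cycle needs many vertices. Balletti concludes that the graph is highly connected. We use the cycle itself as well. It is rigid in dimension $d-1$ by a theorem of Fogelsanger \cite{Fog88}, and each of its two sides behaves like the apex of a cone over it, which accounts for two more dimensions.

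The main task is therefore to show that a side can be shrunk to a point without any loss of rigidity (we call such a set \emph{braced}). This is done by induction. We cut the given set along a second separator, and part of the cycle in that separator yields a braced subset. The connectivity of the vertex links then lets us attach the remaining pieces to it.

\section{Preliminaries}

Let $G$ be a graph on the vertex set $V$. For $X\subseteq V$ we write $N(X)$ for the set of vertices outside $X$ which have a neighbour in $X$, and $N[X]=X\cup N(X)$. We call $X$ \emph{connected} if it is nonempty and the induced subgraph $G|_X$ is connected. The graph $G/X$ is obtained by replacing $X$ with a single vertex whose set of neighbours is $N(X)$. If $G$ is $m$-connected, $X\neq\emptyset$ and $|V\setminus X|\geq m$, then
\begin{equation}\label{eq:nbr}
|N(X)|\geq m,
\end{equation}
because $N(X)$ either equals $V\setminus X$ or disconnects $G$.

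Chains and homology have coefficients in a fixed field $\Bbbk$. The \emph{support} of a chain $c$ is the set of simplices occurring in it, and $V(c)$ is the set of their vertices. A \emph{$k$-circuit} is a nonzero $k$-cycle with inclusion-minimal support. In any vector space of chains, each element is a sum of nonzero elements of minimal support, whose supports are contained in its own. In particular every cycle is a sum of circuits in this way.

A \emph{homology $(d-1)$-sphere} is a complex $\Delta$ in which the link of each face $\tau$, including the empty one, has dimension $d-1-|\tau|$ and the homology of a sphere of that dimension. Its faces of size $d$ and $d-1$ are called \emph{facets} and \emph{ridges}. Each ridge lies in two facets, which are said to be adjacent. A family of facets is \emph{strongly connected} if it is connected under this adjacency. The family of all facets is strongly connected. If $d\geq3$, so is the family of facets containing a given vertex, and hence the family of facets meeting a given connected set. Links are again homology spheres, and each missing face of a link is contained in a missing face of $\Delta$.

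Homology spheres are vertex minimal cycles in the sense of \cite{Bal17}, so the main result of that paper applies to them.

\begin{thm}[\cite{Bal17}]\label{thm:Bal}
The graph of a homology $k$-sphere whose missing faces have size at most $s$ is $\left\lceil\frac{sk}{s-1}\right\rceil$-connected.
\end{thm}

We will need to recognize which cycles separate. Let $\Delta$ be a homology $(d-1)$-sphere with $d\geq3$, and orient its facets so that their sum is a cycle. Every $(d-2)$-cycle $z$ can be written as
\[
z=\partial\Big(\sum_\sigma f(\sigma)\,\sigma\Big)
\]
for a function $f$ on the facets, unique up to an additive constant. A ridge is in the support of $z$ exactly when $f$ takes different values on its two facets. Hence, if $X$ is a connected set disjoint from $V(z)$, then $f$ has a single value $f(X)$ on the facets meeting $X$. For two connected sets $A$ and $Y$, both disjoint from $V(z)$, put
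\[
\lambda_{A,Y}(z)=f(A)-f(Y).
\]
This is a linear function of $z$, and
\begin{equation}\label{eq:side}
\text{if $\lambda_{A,Y}(z)\neq0$, then every path from $A$ to $Y$ meets $V(z)$.}
\end{equation}

Finally we recall some rigidity theory. Given $p\colon V\to\R^D$, an \emph{infinitesimal motion} of $G$ is a map $m\colon V\to\R^D$ such that $(m_v-m_w)\cdot(p_v-p_w)=0$ for every edge $vw$. A \emph{stress} is a linear dependence among these equations. If $|V|\geq D$ and $p$ is generic, the motions form a space of dimension at least $\binom{D+1}{2}$, and $G$ is \emph{$D$-rigid} if equality holds. A $D$-rigid graph thus has at least $D|V|-\binom{D+1}{2}$ edges, and it has more exactly when it has a nonzero stress for generic $p$. We will use the following known facts.
\begin{enumerate}
\item[(R1)] Adding a vertex with at least $D$ neighbours preserves $D$-rigidity. The union of two $D$-rigid graphs with at least $D$ common vertices is $D$-rigid \cite{AR79}.
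\item[(R2)] The cone over a $D$-rigid graph is $(D+1)$-rigid \cite{Whi83}.
\item[(R3)] For $k\geq2$, the graph of a $k$-circuit is $(k+1)$-rigid \cite{Fog88}. This applies in particular to a homology $k$-sphere.
\end{enumerate}

\section{Braced sets}

We now describe what remains of the equations of rigidity when a set of vertices is shrunk to a point.

\begin{defn}
Let $W\neq\emptyset$ and $U$ be disjoint sets of vertices of a graph. Given $p\colon W\to\R^D$ and $q\colon U\to\R^D$, a \emph{motion} of $(W,U)$ is a map $m\colon W\to\R^D$ such that
\begin{align}
(m_v-m_w)\cdot(p_v-p_w)&=0&&\text{if $v,w\in W$ are adjacent,}\label{eq:M1}\\
(m_v-m_w)\cdot q_u&=0&&\text{if $v,w\in W$ are both adjacent to $u\in U$.}\label{eq:M2}
\end{align}
Let $\mu_D(W,U)$ be the minimum over $p$ and $q$ of the dimension of the space of motions; it is attained for generic $p$ and $q$. We say that $W$ is \emph{$D$-braced by $U$} if $\mu_D(W,U)=D$, that is, if generically all motions are constant.
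\end{defn}

A single vertex is always braced. Enlarging $U$ preserves the property, and vertices of $U$ outside $N(W)$ play no role. The motions of $(V,\emptyset)$ are the infinitesimal motions of the graph.

A vertex $u\in U$ with $j\geq1$ neighbours in $W$ contributes at most $j-1$ independent equations. Therefore, if $W$ is $D$-braced by $V\setminus W$, then
\begin{equation}\label{eq:count}
f_1(G)-f_1(G/W)\geq D(|W|-1).
\end{equation}

\begin{lem}\label{lem:ops}
Let $W$ be $D$-braced by $U$, and let $y$ be a vertex outside $W\cup U$.
\begin{enumerate}
\item[(i)] If $W'$ is $D$-braced by $U$ and meets $W$, then $W\cup W'$ is $D$-braced by $U$.
\item[(ii)] If $y$ has at least $D$ neighbours in $W\cup(N(W)\cap U)$, then $W\cup\{y\}$ is $D$-braced by $U$.
\item[(iii)] If $y$ is adjacent to all of $W$, then $W$ is $(D+1)$-braced by $U\cup\{y\}$.
\item[(iv)] If $y$ is adjacent to all of $W$ and to at least $D$ vertices of $N(W)\cap U$, then $W\cup\{y\}$ is $(D+1)$-braced by $U$.
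\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear. In (ii) we may subtract a constant and assume that $m$ vanishes on $W$. Then $m_y$ is orthogonal to $D$ vectors of the form $p_y-p_v$ or $q_u$, which are generically independent.

For (iii) and (iv), choose $p|_W$ and $q|_U$ generic in the hyperplane $\R^D\times\{0\}$ of $\R^{D+1}$. The first $D$ coordinates of a motion are then constant on $W$, and we may assume that they vanish there. In (iii) take $q_y=(0,\dots,0,1)$; by \eqref{eq:M2} the last coordinate is constant too. In (iv) take $p_y$ outside the hyperplane. By \eqref{eq:M2}, $m_y$ is orthogonal to $D$ independent vectors $q_u$, so its first $D$ coordinates vanish. Equation \eqref{eq:M1} now gives $m_v=m_y$ for all $v\in W$.
\end{proof}

The next lemma justifies the definition. It extends Whiteley's vertex splitting lemma \cite{Whi90}, which corresponds to the case in which $Y$ is an edge, and is proved by a similar limit argument.

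\begin{lem}\label{lem:contr}
Let $Y\subseteq W$ be $D$-braced by $U\cup(W\setminus Y)$, and let $W/Y$ be the image of $W$ in $G/Y$. Then $\mu_D(W,U)\leq\mu_D(W/Y,U)$.
\end{lem}

\begin{proof}
Let $y$ be the vertex which replaces $Y$. Choose generic $p\colon W/Y\to\R^D$, $q\colon U\to\R^D$ and $p'\colon Y\to\R^D$. Place each $w\in Y$ at $p_y+\varepsilon p'_w$, and divide by $\varepsilon$ the equations of the edges inside $Y$. The coefficients of the resulting system are polynomial in $\varepsilon$, so it is enough to bound its space of solutions at $\varepsilon=0$.

At $\varepsilon=0$, an edge $wv$ with $w\in Y$ and $v\in W\setminus Y$ gives $(m_w-m_v)\cdot(p_y-p_v)=0$. Subtracting two such equations with the same $v$ yields \eqref{eq:M2} for $Y$, with $q_v=p_y-p_v$. Hence $m|_Y$ is a motion of $(Y,U\cup(W\setminus Y))$ for generic data, and so it is constant. Therefore $m$ is a motion of $(W/Y,U)$.
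\end{proof}

From now on $\Delta$ is a homology $(d-1)$-sphere with $d\geq5$ whose missing faces have size at most $d-2$. We denote its graph by $G$ and its vertex set by $V$. By Theorem~\ref{thm:Bal},
\begin{equation}\label{eq:conn}
\text{$G$ is $(d+1)$-connected, and the graph of each vertex link is $d$-connected.}
\end{equation}

Given $W\subseteq V$, consider the $(d-2)$-chains $c$ such that every simplex of $c$ meets $W$ and no simplex of $\partial c$ does. They form a vector space, whose nonzero elements of minimal support we call \emph{membranes} for $W$. The following is a relative version of (R3), and the decomposition into minimal chains in its proof follows Fogelsanger.

\begin{lem}\label{lem:membrane}
Let $c$ be a membrane for $W$ with $\partial c\neq0$. Then $B=V(c)\cap W$ is $(d-1)$-braced by $T=V(c)\setminus W$.
\end{lem}

\begin{proof}
We use induction on $|B|$, the case $|B|=1$ being trivial. Since $\partial c\neq0$, some simplex of $c$ meets $B$ in a single vertex $v$. Let $c'$ be the part of $c$ formed by the simplices meeting $B\setminus\{v\}$. No simplex of $\partial c'$ meets $B\setminus\{v\}$. Thus $c'$ is a sum of membranes $c_i$ for $B\setminus\{v\}$, whose supports are properly contained in that of $c$. The sets $B_i=V(c_i)\cap(B\setminus\{v\})$ cover $B\setminus\{v\}$.

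By the minimality of $c$, each $\partial c_i$ has a simplex containing $v$. In particular $\partial c_i\neq0$, so by induction $B_i$ is $(d-1)$-braced by $T\cup\{v\}$. The link of $v$ in $\partial c_i$ is a nonzero $(d-4)$-cycle, and so it has at least $d-2$ vertices. They lie in $T$ and are adjacent to $v$. These vertices, and $v$ itself, belong to $N(B_i)$, because every simplex of $c_i$ meets $B_i$.

Lemma~\ref{lem:ops}(ii), applied to $\{v\}$ in $G/B_i$, and Lemma~\ref{lem:contr} show that $B_i\cup\{v\}$ is $(d-1)$-braced by $T$. We conclude by Lemma~\ref{lem:ops}(i).
\end{proof}

We can now show that each side of a separator of $\Delta$ is braced. The results of Section~\ref{sec:last} all rest on this.

\begin{thm}\label{thm:main}
Let $W\subseteq V$ be connected, with $N[W]\neq V$. Then $W$ is $(d+1)$-braced by $V\setminus W$.
\end{thm}

\begin{proof}
Put $U=V\setminus W$. By induction on $|W|$, every proper connected subset $Y$ of $W$ is $(d+1)$-braced by $N(Y)$.

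\smallskip
\emph{Step 1: it is enough to find a seed.} Call a nonempty set $R\subseteq W$ a \emph{seed} if it is $(d+1)$-braced by $U$ and each of its vertices has at least $d$ neighbours in $R\cup U$. If $|R|\geq2$ the second condition follows from the first, since a vertex with at most $d$ such neighbours could move while the others stay at rest.

Let $R$ be a seed and let $Y$ be a component of $G|_{W\setminus R}$, so that $N(Y)\subseteq R\cup U$. As $W$ is connected, some $v\in R$ has a neighbour in $Y$. The link of $v$ has at least $d$ vertices outside $Y$. By \eqref{eq:nbr} and \eqref{eq:conn}, at least $d$ vertices of this link lie in $N(Y)$. Together with $v$, they are $d+1$ vertices of $N(Y)$ in $R\cup(N(R)\cap U)$. By Lemma~\ref{lem:ops}(ii) in $G/Y$ and Lemma~\ref{lem:contr}, the set $R\cup Y$ is $(d+1)$-braced by $U$. By Lemma~\ref{lem:ops}(i), so is $W$.

\smallskip
\emph{Step 2: membranes in a second separator.} Let $A$ be a component of $G|_{V\setminus N[W]}$ and put $S=N(A)\subseteq N(W)$. The set $S$ separates $A$ from $W$, so $|S|\geq d+1$ by \eqref{eq:conn}.

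For a connected set $Y\subseteq W$, let $\mathcal C(Y)$ be the maximal strongly connected family of facets disjoint from $Y$ which contains the facets meeting $A$. Note that $\mathcal C(W)\subseteq\mathcal C(Y)$. Some facet of $\mathcal C(W)$ is adjacent to a facet meeting $W$. Fix such a pair, let $\rho\subseteq U$ be their common ridge, and let $\rho\cup\{v\}$ be the second facet, so that $v\in W$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $Y\subseteq W$ be connected, with $v\in Y$ and $S\not\subseteq N(Y)$. Then there is a membrane $c$ for $W$ with $\partial c\neq0$ and $V(c)\subseteq N(Y)$. If $|S\cap N(Y)|\geq d$, it can be chosen with $|V(c)\cap U|\geq d$.}

\smallskip
Write $\lambda=\lambda_{A,Y}$, and let $z'$ be any $(d-2)$-cycle with $V(z')\subseteq N(Y)$ and $\lambda(z')\neq0$. Each vertex of $S\cap N(Y)$ is adjacent to both $A$ and $Y$. Moreover, for $x\in S\setminus N(Y)$ there is a path from $A$ to $Y$ inside $A\cup\{x\}\cup W$. Hence \eqref{eq:side} gives
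\begin{equation}\label{eq:ess}
S\cap N(Y)\subseteq V(z')\qquad\text{and}\qquad V(z')\cap W\neq\emptyset .
\end{equation}

Let $z$ be the boundary of the sum of the facets in $\mathcal C(Y)$. Then $V(z)\subseteq N(Y)$ and $\lambda(z)=1$, and $\rho$ is in the support of $z$. The facets outside $\mathcal C(Y)$ form a strongly connected family. Indeed the facets meeting $Y$ do, and each maximal strongly connected family of facets disjoint from $Y$ contains a facet adjacent to one of them. So, if a cycle has its support in that of $z$, its function $f$ is constant on $\mathcal C(Y)$ and on the complement, and the cycle is a multiple of $z$. Thus $z$ is a circuit.

By \eqref{eq:ess}, some simplices of $z$ meet $W$. Write the part of $z$ which they form as a sum of membranes $c_1,\dots,c_k$ for $W$, with supports contained in that of $z$. These supports do not contain $\rho$ and $z$ is a circuit, so $\partial c_i\neq0$ for all $i$. This proves the first assertion.

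Now let $|S\cap N(Y)|\geq d$, and suppose that each set $T_i=V(c_i)\cap U$ has at most $d-1$ elements. Since $\partial c_i$ is a nonzero $(d-3)$-cycle on $T_i$, we have $|T_i|=d-1$ and $\partial c_i=\alpha_i\,\partial T_i$ for a nonzero scalar $\alpha_i$. All proper subsets of $T_i$ are then faces. As $\Delta$ has no missing face of size $d-1$, the set $T_i$ is a face too. Therefore $z_i=c_i-\alpha_iT_i$ is a cycle of $\Delta$ with $V(z_i)\subseteq N(Y)$. It has only $d-1$ vertices in $U$, so $\lambda(z_i)=0$ by the first part of \eqref{eq:ess}. The cycle $z-\sum_iz_i$ has no vertex in $W$, so $\lambda$ vanishes on it by the second part. This contradicts $\lambda(z)=1$, and the Claim is proved.

\smallskip
\emph{Step 3: construction of a seed.} If $v$ has at least $d$ neighbours in $U$, then $\{v\}$ is a seed. Otherwise, choose $Y$ maximal among the connected subsets of $W$ which contain $v$ and satisfy $|S\cap N(Y)|\leq d-1$. Since $|S|\geq d+1$, there are two distinct vertices $x,x'\in S\setminus N(Y)$.

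Suppose first that both $x$ and $x'$ are adjacent to every vertex of $N(Y)\cap W$. Take a membrane $c$ as in the Claim, and put $B=V(c)\cap W$. The vertices $x$ and $x'$ are not in $V(c)$. By Lemma~\ref{lem:membrane} and two applications of Lemma~\ref{lem:ops}(iii), $B$ is $(d+1)$-braced by $U$. Each vertex of $B$ is adjacent to $x$, to $x'$, and to $d-2$ vertices of $V(c)$. Hence $B$ is a seed.

Suppose instead that one of them, say $x$, is not adjacent to some vertex of $N(Y)\cap W$. Let $Y^*$ be the component of $G|_{W\setminus N(x)}$ containing $Y$. It is larger than $Y$, so $|S\cap N(Y^*)|\geq d$. Furthermore $x\notin N(Y^*)$, and $x$ is adjacent to every vertex of $N(Y^*)\cap W$. Apply the Claim to $Y^*$. We get a membrane $c$ with $\partial c\neq 0$, such that $B=V(c)\cap W$ and $T=V(c)\cap U$ lie in $N(Y^*)$ and $|T|\geq d$. Note that $T\subseteq N(B)$. By Lemma~\ref{lem:membrane} and Lemma~\ref{lem:ops}(iii), $B$ is $d$-braced by $T\cup\{x\}$, and hence by $U$.

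Let $Y'$ be the component of $G|_{W\setminus B}$ containing $Y^*$. By induction it is $(d+1)$-braced by $B\cup U$. In $G/Y'$ the new vertex $y$ is adjacent to all of $B\cup T$, so $B\cup\{y\}$ is $(d+1)$-braced by $U$ by Lemma~\ref{lem:ops}(iv). By Lemma~\ref{lem:contr} the same holds for $B\cup Y'$. This set has at least two vertices, so it is a seed.
\end{proof}

\section{Improvement of the Lower Bound Theorem}\label{sec:last}

Shrinking both sides of a separator produces two cones with nonadjacent apices. The following elementary variant of (R2) deals with this situation.

\begin{lem}\label{lem:susp}
Let $L$ be an $e$-rigid graph with a nonzero generic stress in $\R^e$. Let $L'$ be obtained from $L$ by adding two nonadjacent vertices $a$ and $y$, each adjacent to all vertices of $L$. Then $L'$ is $(e+2)$-rigid.
\end{lem}

\begin{proof}
Up to a similarity, a generic configuration in $\R^{e+1}\times\R$ has $p_a=(0,0)$, $p_y=(0,1)$ and $p_v=(r_v,t_v)$ for $v\in L$, with $r$ and $t$ generic. By (R2), adding the edge $ay$ makes $L'$ rigid. So, if $L'$ is not rigid, it has a motion which violates the equation of $ay$. After subtracting a trivial motion and scaling, we may assume that $m_a=(0,0)$ and $m_y=(0,1)$. The equations of the edges $av$ and $yv$ give $m_v=(b_v,1-t_v)$, and then
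\[
r_v\cdot b_v=-t_v(1-t_v)\quad\text{for each vertex $v$ of $L$},\qquad
(r_v-r_w)\cdot(b_v-b_w)=(t_v-t_w)^2\quad\text{for each edge $vw$ of $L$.}
\]
Place the cone over $L$ in $\R^{e+1}$, with its apex $a$ at the origin and each $v$ at $r_v$. By counting edges we see that it has a nonzero stress $\omega$, which we choose independently of $t$. Since $r_v\neq0$ for all $v$, this stress is nonzero on some edge of $L$. Combining the displayed equations with the coefficients $\omega$, we get
\[
\sum_{vw}\omega_{vw}(t_v-t_w)^2-\sum_v\omega_{av}\,t_v(1-t_v)=0 .
\]
The coefficient of $t_vt_w$ on the left is $-2\omega_{vw}$, so this is false for generic $t$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $\Delta$ be a homology $(d-1)$-sphere with $d\geq5$ whose missing faces have size at most $d-2$. Then the graph $G$ of $\Delta$ is $(d+1)$-rigid.
\end{thm}

\begin{proof}
We may assume that $G$ is not complete. Choose $Y$ maximal among the connected sets with $N[Y]\neq V$, a device familiar from the theory of minimal separators (compare \cite{BB98}). Put $S=N(Y)$ and $A=V\setminus N[Y]$. By maximality, each vertex of $S$ is adjacent to all of $A$, and $|S|\geq d+1$ by \eqref{eq:conn}. Let $H=G/Y$, with new vertex $y$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:contr}, applied to the pair $(V,\emptyset)$, it is enough to prove that $H$ is $(d+1)$-rigid.

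\smallskip
\emph{Case 1: $A$ spans no edge.} Let $a\in A$. Then $\lk a$ is a homology $(d-2)$-sphere with vertex set $S$. It has no missing face of size at least $d-1$, so it is not the boundary of a stacked polytope. By (R3) and Theorem~\ref{thm:LBT}, its graph is $(d-1)$-rigid and has a nonzero generic stress. By Lemma~\ref{lem:susp} the restriction of $H$ to $S\cup\{a,y\}$ is $(d+1)$-rigid. The other vertices of $A$ can be added by (R1).

\smallskip
\emph{Case 2: $A$ spans an edge $aa'$.} The boundary of the sum of the facets meeting $Y$ is a cycle on $S$ on which $\lambda_{\{a\},Y}$ does not vanish. Hence the same is true of some circuit $z$ with $S_0=V(z)\subseteq S$. By \eqref{eq:side}, $S_0$ disconnects $G$, so $|S_0|\geq d+1$. By (R3) and (R2) the restriction of $H$ to $S_0\cup\{a,a'\}$ is $(d+1)$-rigid. By (R1), so is its restriction to $S_0\cup A\cup\{y\}$. Therefore adding all the edges from $y$ to $A$ does not change the space of motions of $H$ in a generic configuration.

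The graph obtained in this way is the cone over $G|_{S\cup A}$. For each $b\in A$, the cone over the graph of $\lk b$ is a $d$-rigid subgraph of $G|_{S\cup A}$ which contains $S\cup\{b\}$. By (R1), $G|_{S\cup A}$ is $d$-rigid, and we conclude by (R2).
\end{proof}

We can now prove the inequalities \eqref{eq:conj}.

\begin{cor}\label{cor:edges}
Let $\Delta$ be a homology $(d-1)$-sphere on $n$ vertices, with $d\geq5$, whose missing faces have size at most $s\leq d-2$. Then
\[
f_1(\Delta)\geq(d+1)n-\binom{d+2}{2},
\]
that is, $g_2\geq g_1$. If $d\geq6$ and $s\leq d/2$, then $g_2\geq g_1+1$.
\end{cor}

\begin{proof}
For a graph $L$ put $\delta(L)=f_1(L)-(d+1)f_0(L)+\binom{d+2}{2}$. Then $\delta(G)=g_2-g_1$, and this is nonnegative by Theorem~\ref{thm:rigid}.

Let now $d\geq6$ and $s\leq d/2$. By Theorem~\ref{thm:Bal}, $G$ is $(d+2)$-connected. If $G$ is complete, then $n\geq d+3$ and $\delta(G)=\binom{n-d-1}{2}\geq1$. Otherwise we keep the notation of the previous proof. By Theorem~\ref{thm:main} and \eqref{eq:count} we have $\delta(G)\geq\delta(H)$, so it is enough to show that $\delta(H)\geq1$.

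In Case 2, the vertex $y$ has at least $|S_0|\geq d+2$ neighbours in the $(d+1)$-rigid graph on $S_0\cup\{a,a'\}$. Thus $H$ has a nonzero generic stress. Since $H$ is $(d+1)$-rigid, $\delta(H)\geq1$.

In Case 1, we have $s\leq d-3$, so the first part of the corollary applies to $\lk a$. It gives $g_2(\lk a)\geq|S|-d\geq2$, and hence
\[
f_1(H)\geq(d-1)|S|-\binom d2+2+(|A|+1)|S| .
\]
As $H$ has $|S|+|A|+1$ vertices, we obtain $\delta(H)\geq1+(|A|-1)(|S|-d-1)\geq1$.
\end{proof}

The next example shows that Corollary~\ref{cor:edges} gives the exact minimum number of edges for $d/2\leq s\leq d-2$ and all $n\geq d+3$. Joins of this kind are the extremal spheres proposed by Nevo \cite{Nev09}. We denote by $\partial\sigma^i$ the boundary of the $i$-simplex and by $C_m$ the cycle of length $m$. The missing faces of a join are those of its factors.

\begin{ex}\label{ex:tight}
Let $d/2<s\leq d-2$, and put $r=d-s+1$, so that $3\leq r\leq s$. Let $\Sigma$ be the boundary of a stacked $r$-polytope with $m\geq r+2$ vertices. Its missing faces have size $2$ or $r$. The join $\partial\sigma^{s-1}*\Sigma$ is a $(d-1)$-sphere on $n=s+m$ vertices, with missing faces of size at most $s$. Its number of edges is
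\[
\binom s2+sm+rm-\binom{r+1}{2}=(d+1)n-\binom{d+2}{2}.
\]

Let now $s=d/2\geq3$ and $m\geq3$. The join $\partial\sigma^{s-1}*\partial\sigma^{s-1}*C_m$ is a $(d-1)$-sphere on $n=d+m$ vertices, with missing faces of size at most $s$. Its number of edges is
\[
\binom d2+(d+1)m=(d+1)n-\binom{d+2}{2}+1 .
\]

Finally, $\partial\sigma^{d-2}*C_m$ has $g_2=1$ for every $m$, and its missing faces have size at most $d-1$. So the hypothesis $s\leq d-2$ cannot be weakened.
\end{ex}

For $s=d-2$ the bound on the edges leads to a tight bound for the faces of every dimension. This is the analogue of Barnette's theorem which Nevo conjectured for this value of $s$.

\begin{cor}\label{cor:faces}
Let $\Delta$ be a homology $4$-sphere (so that $d=5$), or the boundary of a simplicial $d$-polytope with $d\geq6$. Suppose that $\Delta$ has $n$ vertices and that its missing faces have size at most $d-2$. Then
\[
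f_j(\Delta)\geq f_j(\partial\sigma^{d-3}*\Sigma)\qquad\text{for all }j,
\]
where $\Sigma$ is the boundary of a stacked $3$-polytope with $n-d+2$ vertices.
\end{cor}

\begin{proof}
Put $g_k=h_k-h_{k-1}$. By the Dehn--Sommerville relations, each $f_j$ is a nonnegative linear combination of $g_0,\dots,g_{\lfloor d/2\rfloor}$ \cite[Section~8.6]{Zie95}. For the join, these numbers form an initial segment of $(1,g_1,g_1,1,0,0,\dots)$, with $g_1=n-d-1$. For $d=5$ we are done by Corollary~\ref{cor:edges}.

For $d\geq6$ we also have $g_k(\Delta)\geq0$ for all $k\leq d/2$ by Stanley's theorem \cite{Sta80}, so it remains to exclude $g_3(\Delta)=0$. In that case, by a theorem of Murai and Nevo \cite{MN13}, the polytope has a triangulation without interior faces of dimension at most $d-3$. A minimal interior face would be a missing face of $\Delta$ of size at least $d-1$, which is impossible.
\end{proof}

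We close by pointing out where the method stops. For $s<d/2$ Conjecture~\ref{conj} predicts at least $d+2$ edges for each additional vertex. To reach this along the same lines, one would need Lemma~\ref{lem:membrane} in dimensions larger than $d-1$. Membranes need not be pieces of spheres, and our proof of Theorem~\ref{thm:main} does not apply to them.

\end{document}
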